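# Flag Quot schemes of the projective line by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim proved that the flag Quot scheme of $\mathbb P^1$ is a smooth, irreducible, rational, projective compactification of the space of maps to a partial flag variety. We give a short proof, valid in every characteristic. It shows that the product of this scheme with an open subset of an affine space is an open subset of a vector bundle over a product of two flag varieties. Kim's enumerative and localization theorems follow from the same description.

## 1. Results and earlier work

Let $k$ be an algebraically closed field. All schemes are of finite type over $k$. Let $V=k^n$, with basis $e_1,\dots,e_n$. Fix integers
$$0=s_0<s_1<\dots<s_l<s_{l+1}=n,\qquad d_1,\dots,d_l\ge0,\qquad d_0=d_{l+1}=0.$$
Let $Fl$ be the variety of flags $V_1\subset\dots\subset V_l\subset V$ with $\dim V_i=s_i$, and let $S_i$ be its tautological subbundles. Let $\mathrm{Mor}_d$ be the scheme of maps $f:\mathbb P^1\to Fl$ with $\deg f^*S_i=-d_i$. Put
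$$D=\dim Fl+\sum_{i=1}^l d_i(s_{i+1}-s_{i-1}).$$

A *family* over a scheme $S$ is a chain of coherent subsheaves
$$E_1\subset\dots\subset E_l\subset V\otimes\mathcal O_{\mathbb P^1\times S}$$
whose quotients $Q_i=(V\otimes\mathcal O)/E_i$ are flat over $S$, of rank $n-s_i$ and degree $d_i$ on each fibre. The main theorem of [Ki], stated there in characteristic zero, is the following.

**Theorem 1.** *The functor of families is represented by a smooth, irreducible, projective variety $H$ of dimension $D$. It contains $\mathrm{Mor}_d$ as a dense open subscheme. It is rational, and in fact has an open subset isomorphic to $\mathbb A^D$. In the universal sequences*
$$0\to\mathcal E_i\to V\otimes\mathcal O_{\mathbb P^1\times H}\to\mathcal Q_i\to0$$
*the $\mathcal E_i$ are vector bundles, and the induced maps $\mathcal E_i\to\mathcal Q_{i+1}$ vanish.*

Section 2 contains the whole proof. Sections 3 and 4 prove the other two theorems of [Ki]: integrals on $H$ count maps, and they are given by an explicit finite sum.

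### Known proofs

Strømme [St] proved the case $l=1$, and Laumon [La] introduced these spaces for complete flags.

Kim constructs $H$ inside a product of Grothendieck's Quot schemes and resolves each $\mathcal Q_i$ separately. Compatibility of the resolutions is a system of quadratic matrix equations, whose solution set must be shown to be smooth and irreducible. Rationality is deduced from the Białynicki-Birula theorem [BB].

Ciocan-Fontanine [CF1, CF2] studies $H$ through deformation theory and an analysis of its boundary. Extending Bertram [Be], he shows that its intersection numbers are enumerative. Chen [Ch] computes the Betti numbers, using Theorem 1.

The most recent proof of smoothness and connectedness that I know is due to Monavari and Ricolfi [MR], whose framework covers curves of any genus. They obtain smoothness from a perfect obstruction theory. They read off connectedness from a motivic series computed with [BB]. Closed formulas for the intersection numbers are given in [OSX].

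### What is new

The contribution is the proof. After twisting, we cut out the whole chain of sheaves by equations that are *linear* in one pair of matrices. We then let that pair vary. The identity $m^2-(m+1)(m-1)=1$ shows that a small variation only changes bases. This gives the product decomposition (2) below, from which smoothness, irreducibility, the dimension and the density of $\mathrm{Mor}_d$ all follow. It also reduces the boundary analysis in the enumerative theorem to the independence of eigenspaces.

The proof does not use the existence of Quot schemes, the case $l=1$, deformation theory, stacks or the Białynicki-Birula theorem.

Several ideas are borrowed.

- Step 1 is a flag version of Strømme's embedding of a Quot scheme in a product of two Grassmannians [St].
- Step 2 is a generic case of Kronecker's normal form for matrix pencils, with parameters.
- The incidence bundle of Step 3 is a standard tool for quiver representations [Sc]. Varieties of subrepresentations of a rigid representation are known to be smooth, irreducible and rational [CR, Wo, Fr]. See [GLS, Mak] for flags of subrepresentations.
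- Step 5 is a direct argument for the open cell of [BB].

None of these results is assumed. Apart from Schubert cells, the proof of Theorem 1 uses three textbook facts. Write $\pi:\mathbb P^1\times S\to S$ for the projection.

**(F1)** A vector bundle on $\mathbb P^1$ is a direct sum of line bundles.

**(F2)** If a vector bundle $G$ on $\mathbb P^1\times S$ has $H^1=0$ on every fibre, then $\pi_*G$ is locally free and commutes with base change [Ha, III.12.11].

**(F3)** A map of $S$-flat coherent sheaves on $\mathbb P^1\times S$ is injective on every fibre if and only if it is injective with $S$-flat cokernel. An $S$-flat coherent sheaf that is locally free on every fibre is locally free [Mat, §22].

## 2. Proof of Theorem 1

Let $x,y$ be homogeneous coordinates on $\mathbb P^1$, and write $V(c)=V\otimes\mathcal O(c)$. Fix $m>\max d_i$ and put
$$A=H^0(V(m-1)),\qquad B=H^0(V(m)).$$
A *pencil* is a pair $\varphi=(X,Y)$ in $\Phi=\operatorname{Hom}(A,B)^2$. We also regard it as the bundle map
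$$yX-xY:A\otimes\mathcal O(-1)\to B\otimes\mathcal O$$
on $\mathbb P^1$, with value $\varphi(p)$ at a point $p$. Let $\varphi_0$ be the pencil of multiplication by $x$ and by $y$.

Let $F$ be the product of two flag varieties parametrizing flags $A_\bullet$ in $A$ and $B_\bullet$ in $B$ with
$$\dim A_i=s_im-d_i,\qquad \dim B_i=s_i(m+1)-d_i\qquad(0\le i\le l+1).$$
These dimensions increase strictly with $i$, since $m>\max d_i$. **Define** $H\subset F$ to be the closed subscheme given by
$$xA_i+yA_i\subset B_i\qquad\text{for all } i.$$
It is projective by construction.

### Step 1. The scheme $H$ represents the functor of families

Let $G$ be a vector bundle on $\mathbb P^1\times S$ that is a sum of line bundles of degree $\ge0$ on each fibre. Multiplication by $x$ and $y$ gives two maps $X,Y:\pi_*(G(-1))\to\pi_*G$, and the complex
$$0\to\pi^*\pi_*(G(-1))\otimes\mathcal O(-1)\xrightarrow{\;yX-xY\;}\pi^*\pi_*G\to G\to0\tag{1}$$
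is exact. Indeed, by (F2) it is a complex of vector bundles, so it suffices to check this at a point $p\in\mathbb P^1$ for $G=\mathcal O(c)$. There it says that the forms of degree $c$ vanishing at $p$ are the multiples of the linear form vanishing at $p$. In particular, $\varphi_0$ is injective at every point and has cokernel $V(m)$.

*From families to flags.* Let $(E_i)$ be a family over $S$. Each $E_i$ is $S$-flat, being the kernel of a surjection of $S$-flat sheaves. By (F3), it restricts to a subsheaf of $V\otimes\mathcal O$ on each fibre, and hence is a vector bundle. By (F1), this restriction is a sum of line bundles $\mathcal O(-c)$ with $0\le c\le d_i<m$. By (F2),
$$A_i=\pi_*(E_i(m-1)),\qquad B_i=\pi_*(E_i(m))$$
are subbundles of $A\otimes\mathcal O_S$ and $B\otimes\mathcal O_S$ of the required ranks. They form an $S$-point of $H$.

*From flags to families.* Given an $S$-point of $H$, define $E_i$ by
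$$E_i(m)=\operatorname{coker}\big(\varphi_0:\pi^*A_i\otimes\mathcal O(-1)\to\pi^*B_i\big).$$
As $\varphi_0$ is injective at every point, $E_i$ is a vector bundle of rank $s_i$ and fibre degree $-d_i$. It comes with a map $E_i(m)\to V(m)$. Since $\mathcal O(-1)$ has no cohomology, $\pi_*(E_i(m))=B_i$, and likewise on each fibre.

On a fibre, the image of $E_i(m)\to V(m)$ therefore has at least
$$s_i(m+1)-d_i>(s_i-1)(m+1)$$
independent sections. By (F1), a subsheaf of $V(m)$ of rank $r$ has at most $r(m+1)$ independent sections. So the image has rank $s_i$, and the map is injective on each fibre. By (F3), $E_i$ is a subsheaf of $V\otimes\mathcal O$ with flat quotient. These subsheaves are nested, because $E_i(m)$ is generated by $B_i$.

*The constructions are inverse.* A family is recovered from its flags by (1). Starting from flags, we have seen that $B_i$ is recovered. Moreover $A_i\subset\pi_*(E_i(m-1))$, because $xA_i+yA_i\subset B_i$ and $x,y$ have no common zero. These are subbundles of equal rank, so they coincide.

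Both constructions commute with base change, so $H$ represents the functor. The $\mathcal E_i$ are nested vector bundles, which gives the last sentence of Theorem 1. Finally, $H$ is nonempty, since it contains the chain
$$E_i=\mathcal Oe_1\oplus\dots\oplus\mathcal Oe_{s_i-1}\oplus x^{d_i}\mathcal O(-d_i)e_{s_i}.$$

### Step 2. Pencils near $\varphi_0$ differ from it by a change of bases

**Claim.** *There are a Zariski open neighbourhood $U\subset\Phi$ of $\varphi_0$ and morphisms $g:U\to GL(A)$ and $h:U\to GL(B)$ such that $\varphi\circ g(\varphi)=h(\varphi)\circ\varphi_0$.*

For $\varphi=(X,Y)$, consider the linear system
$$Xu_{r-1}=Yu_r\quad(1\le r\le m-1)$$
in unknowns $u_0,\dots,u_{m-1}\in A$. It has $nm^2$ scalar unknowns and $n(m+1)(m-1)=nm^2-n$ scalar equations.

At $\varphi_0$ it says $u_r=(x/y)^ru_0$, so its solutions are $u_r=x^ry^{m-1-r}v$ with $v\in V$. They form a space of dimension exactly $n$, so the equations are independent at $\varphi_0$. By Cramer's rule, these solutions extend to solutions $u_r(\varphi,v)$ that are linear in $v$ and regular in $\varphi$ near $\varphi_0$.

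Define $g$ and $h$ on monomials, for $0\le r<m$, by
$$g(x^ry^{m-1-r}v)=u_r(\varphi,v),\qquad h(x^ry^{m-r}v)=Yu_r(\varphi,v),\qquad h(x^mv)=Xu_{m-1}(\varphi,v).$$
Then $Xg(a)=h(xa)$ and $Yg(a)=h(ya)$ for all $a\in A$. Both $g$ and $h$ are the identity at $\varphi_0$, so they are invertible nearby. This proves the claim.

### Step 3. Smoothness, irreducibility and dimension

Let $Z\subset\Phi\times F$ be the subscheme given by $XA_i+YA_i\subset B_i$ for all $i$. In local frames adapted to the tautological flags on $F$, these equations say that $X$ and $Y$ are block upper triangular. Thus $Z$ is a vector bundle over $F$, so it is smooth and irreducible.

By Step 2, the automorphism
$$(\varphi,A_\bullet,B_\bullet)\mapsto(\varphi,\ g(\varphi)A_\bullet,\ h(\varphi)B_\bullet)$$
of $U\times F$ carries the equations of $U\times H$ to those of $Z$. Hence, as schemes,
$$\boxed{\,U\times H\;\cong\;Z\cap(U\times F).\,}\tag{2}$$
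The right side is a nonempty open subset of $Z$. Therefore $H$ is smooth and irreducible.

For $1\le j\le l+1$, put $n_j=s_j-s_{j-1}$ and $\alpha_j=mn_j-d_j+d_{j-1}$. The $j$-th diagonal block
$$A_j/A_{j-1}\to B_j/B_{j-1}$$
has $\alpha_j$ columns and $\alpha_j+n_j$ rows. By (2), $\dim H$ is $\dim F$ minus the number of entries of $X$ and $Y$ below the diagonal blocks:
$$\begin{aligned}\dim H&=\sum_{i<j}\big[\alpha_i\alpha_j+(\alpha_i+n_i)(\alpha_j+n_j)-2\alpha_i(\alpha_j+n_j)\big]\\&=\sum_{i<j}(n_in_j+n_i\alpha_j-\alpha_in_j)\\&=\dim Fl+\sum_j(d_j-d_{j-1})(n-s_j-s_{j-1})=D.\end{aligned}$$

### Step 4. The space of maps is dense

By the universal property of $Fl$, the scheme $\mathrm{Mor}_d$ is the open subscheme of $H$ where $E_i|_p\to V$ is injective for all $i$ and all $p\in\mathbb P^1$. We need only show that it is nonempty. Comparing (1) for $E_i(m)$ and for $V(m)$, the snake lemma gives
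$$\ker(E_i|_p\to V)\cong\ker\big(\varphi_0(p):A/A_i\to B/B_i\big).\tag{3}$$

Consider the open subset of $Z$ where every diagonal block is injective at every point of $\mathbb P^1$. It is nonempty: each block has more rows than columns, so we may take it to be multiplication by $(x,y)$ on forms of degree $\alpha_j-1$, padded with zero rows. As $Z$ is irreducible, this subset meets the open set (2). At the corresponding point of $H$, all the kernels (3) vanish.

### Step 5. Rationality

Let $\mathbb G_m$ act with weights $1$, $0$ and $(m+1)j$ on $x$, $y$ and $e_j$. The induced action on $F$ preserves $H$. The monomial basis of $A$ has pairwise distinct weights, and so does that of $B$.

Order both bases by weight, and partition $F$ into the corresponding Schubert cells. A cell is an affine space whose coordinates are the free entries of reduced echelon matrices. Each such entry is the coefficient of a monomial that comes after the pivot, so $t\in\mathbb G_m$ multiplies it by a positive power of $t$.

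Let $C$ be the cell containing the generic point of $H$. Then $H\cap C$ is closed in $C$. It is also open in $H$, because $H\subset\overline C$ and $C$ is open in $\overline C$.

The coordinate ring $R$ of $H\cap C$ is thus a graded quotient of a positively graded polynomial ring. Smoothness at the maximal ideal $R_+$ gives $\dim_kR_+/R_+^2=D$. Homogeneous lifts of a basis generate $R$, by induction on degree. These $D$ generators are algebraically independent, since $\dim R=D$. Hence $H\cap C\cong\mathbb A^D$. This completes the proof of Theorem 1. ∎

## 3. Counting maps

From now on $k=\mathbb C$. Fix distinct points $p_1,\dots,p_N\in\mathbb P^1$, indices $i_\nu\in\{1,\dots,l\}$, and integers $1\le\beta_\nu\le s_{i_\nu}$ with $\sum_\nu\beta_\nu=D$. A subspace $W_\nu\subset V^*$ of dimension $s_{i_\nu}-\beta_\nu+1$ defines the special Schubert variety
$$\Omega_\nu=\{V_\bullet\in Fl:\ W_\nu\to V_{i_\nu}^*\text{ is not injective}\},$$
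of class $c_{\beta_\nu}(S_{i_\nu}^\vee)$.

**Theorem 2.** *For general $W_\nu$, the number of maps $f\in\mathrm{Mor}_d$ with $f(p_\nu)\in\Omega_\nu$ for all $\nu$ is finite and equals*
$$\int_H\prod_\nu c_{\beta_\nu}\big(\mathcal E_{i_\nu}^\vee|_{p_\nu}\big).$$
*This integral does not depend on the points $p_\nu$.*

This is [Ki, Theorem 2], with duals as in Propositions 5 and 6 there. Kim also assumes $\beta_\nu<s_{i_\nu+1}-s_{i_\nu-1}$. That restriction is known to be removable [CF2], and we do not need it.

**Lemma.** *Let $H_\varepsilon\subset H$ be the locus where $\ker(E_{i_\nu}|_{p_\nu}\to V)$ has dimension $\varepsilon_\nu$ for every $\nu$. Then $\operatorname{codim}H_\varepsilon\ge2\sum_\nu\varepsilon_\nu$.*

*Proof.* By (3), $\varepsilon_\nu$ is at most the sum of the nullities of the diagonal blocks at $p_\nu$. Also by (3), each diagonal block is injective at a general point of $\mathbb P^1$. By (2), we may compute codimensions in $Z$, where the entries of the diagonal blocks are independent local coordinates. So it suffices to prove the following.

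*Among generically injective pencils $\psi:k^a\to k^b$ with $b>a$, those with $\dim\ker\psi(p_\nu)=\kappa_\nu$ for all $\nu$ have codimension at least $2\sum\kappa_\nu$.*

The kernels $K_\nu$ of such a pencil are linearly independent. To see this, choose a coordinate $t$ in which the $p_\nu$ are finite and $\psi(t)=X-tY$ with $Y$ injective. If $Y'$ is a left inverse of $Y$, the $K_\nu$ lie in distinct eigenspaces of $Y'X$.

For fixed independent subspaces $K_\nu$, the conditions $\psi(p_\nu)K_\nu=0$ are $b\sum\kappa_\nu$ independent linear equations on $\psi$. The subspaces depend on $\sum\kappa_\nu(a-\kappa_\nu)$ parameters. So the codimension is at least $\sum\kappa_\nu(b-a+\kappa_\nu)\ge2\sum\kappa_\nu$. ∎

We use Kleiman's theorem [Kl] in the following form. Let $P$ be a complex homogeneous variety, $P'\subset P$ a smooth subvariety, and $M\to P$ a morphism from a variety. The scheme-theoretic preimage of a general translate of $P'$ is empty or has dimension $\dim M-\operatorname{codim}P'$. It is smooth if $M$ is smooth.

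*Proof of Theorem 2.* Let $P=\mathbb P(V^*)^N$, where $\mathbb P$ denotes the space of lines. Restriction of linear forms gives a section of the bundle
$$\mathcal G=\bigoplus_\nu\mathcal E_{i_\nu}^\vee|_{p_\nu}\boxtimes\mathcal O_\nu(1)$$
on $H\times P$. Its zero scheme $I$ consists of the points $(E_\bullet,[w_1],\dots,[w_N])$ such that each $w_\nu$ kills the image of $E_{i_\nu}|_{p_\nu}$.

Put $\rho=\sum_\nu(n-1-s_{i_\nu})$. The fibres of $I$ over $H_\varepsilon$ have dimension $\rho+\sum\varepsilon_\nu$. Over $\mathrm{Mor}_d$, the scheme $I$ is a fibre product of projective bundles, so it is smooth of dimension $D+\rho$. The rest of $I$ has smaller dimension. This follows from the lemma when $\varepsilon\ne0$, and from the density of $\mathrm{Mor}_d$ when $\varepsilon=0$.

The subvariety $P'=\prod\mathbb P(W_\nu)$ has codimension $D+\rho$ in $P$. By Kleiman's theorem, for general $W_\nu$ the scheme $I\cap(H\times P')$ is finite and reduced, and lies over $\mathrm{Mor}_d$. Its image in $\mathrm{Mor}_d$ is the set of maps to be counted. Its nonempty fibres are products of projective spaces, and so, being finite, are single points.

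Since $\operatorname{rank}\mathcal G=\dim(H\times P')$, the number of maps is
$$\int_{H\times P'}c_{\rm top}(\mathcal G)=\int_{H\times P'}\prod_\nu\sum_jc_j\big(\mathcal E_{i_\nu}^\vee|_{p_\nu}\big)\,\xi_\nu^{\,s_{i_\nu}-j}=\int_H\prod_\nu c_{\beta_\nu}\big(\mathcal E_{i_\nu}^\vee|_{p_\nu}\big),$$
where $\xi_\nu=c_1(\mathcal O_\nu(1))$. Finally, (1) gives $c(\mathcal E_i|_p)=c(B_i)/c(A_i)$ in terms of the tautological bundles of $F$. This does not depend on $p$. ∎

If $\sum\beta_\nu>D$, the same dimension count shows that there are no such maps.

## 4. The localization formula

A *datum* consists of subsets $J_1\subset\dots\subset J_l\subset\{1,\dots,n\}$ with $|J_i|=s_i$, and integers $a_{ij},b_{ij}\ge0$ for $j\in J_i$, such that
$$a_{ij}\ge a_{i+1,j},\quad b_{ij}\ge b_{i+1,j}\quad(i<l),\qquad\sum_{j\in J_i}(a_{ij}+b_{ij})=d_i.$$
Let $\hbar,\lambda_1,\dots,\lambda_n$ be variables, and write $\lambda_{j'j}=\lambda_{j'}-\lambda_j$. For a datum, let $\sigma_i^\beta$ be the $\beta$-th elementary symmetric function of the $a_{ij}\hbar+\lambda_j$ with $j\in J_i$. Put
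$$\begin{aligned}\Delta(i,i')={}&\prod_{j\in J_i,\ j'\in J_{i'}}\ \prod_{r=0}^{a_{i'j'}-1}\big((r-a_{ij})\hbar+\lambda_{j'j}\big)\prod_{r=0}^{b_{i'j'}-1}\big((b_{ij}-r)\hbar+\lambda_{j'j}\big)\\&\times\prod_{j\in J_i,\ j'\notin J_{i'}}\ \prod_{r=0}^{a_{ij}+b_{ij}}\big((r-a_{ij})\hbar+\lambda_{j'j}\big).\end{aligned}$$
No factor vanishes when $i'\ge i$.

**Theorem 3.** *With $\sum\beta_\nu=D$ as above,*
$$\int_H\prod_\nu c_{\beta_\nu}\big(\mathcal E_{i_\nu}|_{p_\nu}\big)=\sum_{\text{data}}\ \prod_\nu\sigma_{i_\nu}^{\beta_\nu}\cdot\frac{\prod_{i=1}^{l-1}\Delta(i,i+1)}{\prod_{i=1}^{l}\Delta(i,i)}.$$
*The number in Theorem 2 is $(-1)^D$ times this.*

In the printed statement of [Ki, Theorem 3], the two products of weights are interchanged and the sum over $J_\bullet$ is not displayed. The form above agrees with Kim's tangent space computation and his example of projective space.

*Proof.* We use the localization formula [AB]. On a smooth projective variety with a torus action having finitely many fixed points, the integral of a top-degree polynomial in equivariant Chern classes is a sum over the fixed points. Each term is the value of the polynomial there, divided by the product of the tangent weights.

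Let $(\mathbb C^*)^{n+1}$ act with weights $\lambda_j,\hbar,0$ on $e_j,x,y$. The fixed flags in $A$ and $B$ are spanned by monomials. By Step 1, the fixed points of $H$ are therefore the chains
$$E_i=\bigoplus_{j\in J_i}x^{a_{ij}}y^{b_{ij}}\,\mathcal O(-a_{ij}-b_{ij})\,e_j,$$
one for each datum. We may compute all Chern classes at the point $x=0$. There (1) identifies the fibre of $E_i$ with $B_i/xA_i$, whose weights are $a_{ij}\hbar+\lambda_j$. This gives the factors $\sigma$.

It remains to find the tangent weights. Identify $\Phi$ with $\operatorname{Hom}(\langle x,y\rangle\otimes A,B)$. Then $H$ is the zero scheme of the invariant section $\varphi_0$ of the quotient bundle $\mathcal N=(\Phi\times F)/Z$. By Step 3, $H$ is smooth of codimension $\operatorname{rank}\mathcal N$. Hence $T_H=T_F-\mathcal N$ as characters at a fixed point.

Put $q=e^\hbar$ and $z_j=e^{\lambda_j}$, and denote representations by their characters. The blocks below the diagonal give
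$$T_H=\sum_{i=1}^l\big(\langle i,i+1\rangle-\langle i,i\rangle\big),\qquad\langle i,i'\rangle=A_i^*A_{i'}+B_i^*B_{i'}-(1+q^{-1})A_i^*B_{i'}.$$
Setting $\tau(i,i')=\langle i,l+1\rangle-\langle i,i'\rangle$, we obtain
$$T_H=\sum_{i=1}^l\tau(i,i)-\sum_{i=1}^{l-1}\tau(i,i+1).$$
So it suffices to show that the weights of $\tau(i,i')$ are the factors of $\Delta(i,i')$.

Write $[u,v]=(q^u-q^{v+1})/(1-q)$. A summand $x^ay^b\mathcal O(-a-b)e_j$ of $E_i$ contributes $z_j[a,m-1-b]$ to $A_i$ and $z_j[a,m-b]$ to $B_i$. Rewrite the pairing as
$$\langle i,i'\rangle=(B_i-A_i)^*B_{i'}-q^{-1}A_i^*(B_{i'}-qA_{i'}).$$
A pair of summands $(j,a,b)$ of $E_i$ and $(j',a',b')$ of $E_{i'}$ then contributes $z_{j'}/z_j$ times
$$[a'+b-m,\ b-b']-[a'+b-m,\ a'-a-1]=[a'-a,\ b-b'].$$
In $E_{l+1}=V\otimes\mathcal O$, every $j'$ occurs, with $a'=b'=0$. So the pair $(j,j')$ contributes to $\tau(i,i')$ the character $z_{j'}/z_j$ times
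$$\begin{cases}[-a,\ b]&\text{if } j'\notin J_{i'},\\ [-a,\ a'-a-1]+[b-b'+1,\ b]&\text{if } j'\in J_{i'}.\end{cases}$$
These weights are exactly the factors of $\Delta(i,i')$. ∎
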